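\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\mathfrak{t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\CFK}{\mathcal{CFK}^{\infty}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\spinc}{\mathrm{spin}^c}

\begin{document}
\title{Alternating knots in their branched double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

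\begin{abstract}
We show that, in the spin structure, the lift of an alternating knot to its branched double cover has the same knot Floer complex as the knot itself, up to a grading shift. This proves a conjecture of Levine for all alternating knots. We also compute the complex in the $\spinc$ structures associated with a twist region: it is the complex of the knot obtained by deleting full twists. This extends a theorem of Alfieri, Celoria and Stipsicz from the torus knots $T_{2,2n+1}$ to arbitrary alternating knots.
\end{abstract}
\maketitle

\section{Introduction}

A knot $K\subset S^3$ lifts to a null-homologous knot $\Kt$ in its branched double cover $\Sigma(K)$. The lift has one knot Floer complex $\CFK(\Sigma(K),\Kt,\s)$ for each $\spinc$ structure $\s$, and the unique spin structure $\s_0$ identifies the set of these structures with $H_1(\Sigma(K);\Z)$. Grigsby, Ruberman and Strle \cite{GRS} obtained concordance obstructions from the $\tau$-invariants of these complexes. Alfieri, Celoria and Stipsicz \cite{ACS} used the full complexes to define the upsilon type invariants $\Upsilon^C_2(K)$, $\Upsilon^C_\xi(K)$ and $\Upsilon_{K,\xi}(t)$.

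The complexes are hard to compute. Grigsby \cite[Theorem~4.3]{Gri} proved that
\begin{equation}\label{eq:levine}
\HFK(\Sigma(K),\Kt,\s_0)\cong\HFK(S^3,K)
\end{equation}
for two-bridge knots, up to a shift of the Maslov grading. After computing over fifty further examples, Levine conjectured that \eqref{eq:levine} holds whenever $\HFK(S^3,K)$ is supported on a single diagonal \cite[Conjecture~6.1 of the arXiv version]{Lev}. Hendricks \cite{Hen} showed that the rank of the left side is always at least that of the right side. Away from the spin structure, \cite[Theorem~1.2]{ACS} identifies the complex of the lift of $T_{2,2n+1}$ in $\s_0\pm h$ with the complex of $T_{2,2n+1-2h}$. That paper also announces further results on alternating knots, of which we know no published account.

In the first part of this paper we prove Levine's conjecture for alternating knots, at the level of the full complex. Coefficients are in $\F=\Z/2\Z$, the right-handed trefoil has signature $-2$, and $[d]$ raises Maslov gradings by $d$.

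\begin{thm}\label{thm:spin}
For every alternating knot $K$ there is a graded, $\Z\oplus\Z$-filtered chain homotopy equivalence
\[
\CFK(\Sigma(K),\Kt,\s_0)\simeq \CFK(K)[-\sigma(K)/4].
\]
\end{thm}

The second part deals with other $\spinc$ structures. A \emph{twist region} of length $\ell\geq 2$ is a row of $\ell$ non-nugatory crossings joined end to end by bigons. It need not be maximal. A circle $c$ around its two strands has two lifts to $\Sigma(K)$, and we write $\pm\gamma$ for their homology classes.

\begin{thm}\label{thm:twist}
Suppose that an alternating diagram of $K$ has a twist region of length $\ell$. For $0\leq 2h\leq\ell$, let $K_h$ be the alternating knot obtained by deleting $2h$ of its crossings. Then
\[
\CFK(\Sigma(K),\Kt,\s_0\pm h\gamma)\simeq\CFK(K_h)[d],\qquad d=d(\Sigma(K),\s_0+h\gamma).
\]
\end{thm}

Taking $K=T_{2,2n+1}$ and $\ell=2n+1$ gives \cite[Theorem~1.2]{ACS}. The corresponding concordance invariants follow at once.

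\begin{cor}\label{cor:ups}
If $K$ is concordant to an alternating knot, then $\Upsilon^C_2(K)=\Upsilon^C(K)$ for every south-west region $C$. In the setting of Theorem~\ref{thm:twist} we have $\Upsilon^C_{\pm h\gamma}(K)=\Upsilon^C(K_h)$, and
\[
\tau_{\s_0\pm h\gamma}(\Kt)=-\frac{\sigma(K_h)}{2},\qquad
\Upsilon_{K,\pm h\gamma}(t)=\frac{\sigma(K_h)}{2}\,\bigl(1-|t-1|\bigr).
\]
\end{cor}

We do not settle Levine's conjecture for non-alternating knots, not even for quasi-alternating ones. We also do not compute the complexes of a general alternating knot in the remaining $\spinc$ structures.

As in \cite{Gri,Lev}, we lift a Heegaard diagram from $S^3$; ours is the Kauffman state diagram of Ozsv\'ath and Szab\'o \cite{OSalt}. (Greene \cite{Gre} relates Kauffman states to $\Sigma(K)$ through a different diagram.) The main new step is a maximum principle, which shows that every generator in $\s_0$ is fixed by the deck transformation. It is in the spirit of the colouring arguments of Mattman and Solis \cite{MS}. The plan of removing one full twist at a time until the spin structure is reached comes from \cite{ACS}. We carry it out by unwinding the two sheets of the cover separately.

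\section{A maximum principle}\label{sec:max}

A doubly pointed Heegaard diagram for a knot in a rational homology sphere gives a free complex over $\F[U,V]$, in which a disk $\phi$ has weight $U^{n_w(\phi)}V^{n_z(\phi)}$. The complex splits according to $\s_w(\x)$ and has absolute gradings $\gr_w$ and $\gr_z$. Put $\delta=\frac12(\gr_w+\gr_z)$ and $A=\frac12(\gr_w-\gr_z)$, so that
\[
\delta(\x)-\delta(\y)=\ind(\phi)-n_w(\phi)-n_z(\phi)\qquad\text{for }\phi\in\pi_2(\x,\y).
\]
For null-homologous knots this complex carries the same information as $\CFK$.

\subsection{Lifted Kauffman states}
Let $D$ be an alternating diagram of $K$, with set of crossings $X\neq\emptyset$. Each edge has an \emph{upper end}, where it is part of the overstrand, and a \emph{lower end}. Mark one edge, and call the two adjacent regions the \emph{roots}. A \emph{state} matches the other regions bijectively with the crossings, along corners.

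States are the generators of the following destabilized form of the diagram in \cite{OSalt}. The surface is the boundary of a neighbourhood of $D$ with the marked edge cut open, and $w,z$ lie at the two ends of the cut. Each non-root region $R$ gives a curve $\alpha_R$. Each crossing gives a $\beta$-curve, which bounds a disk separating the two strands.

Lifting this diagram gives a diagram for $(\Sigma(K),\Kt)$. Its generators are the \emph{lifted states}: bijections between the lifts of the non-root regions and the lifts of the crossings, along lifted corners. A lifted state is \emph{invariant} if the deck transformation fixes it, that is, if it is the preimage of a state. The goal of this section is the following.

\begin{prop}\label{prop:inv}
A lifted state lies in $\s_0$ if and only if it is invariant.
\end{prop}

We first describe the $\spinc$ structure of a lifted state. Hang a vertical curtain below $K$. Its complement is simply connected, so it lifts to two \emph{sheets}, numbered $1$ and $2$. Write $R^j$ for the lift of a region $R$ to sheet $j$. Around a lifted crossing, the sheet changes across the overstrand and does not change across the understrand. For a lifted state $\x$ and $v\in X$ set
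\[
p_v=p_v(\x)=\#\{\text{lifts of $v$ matched with a region on sheet }1\}-1 .
\]
Write $p(C)=\sum_{v\in C}p_v$ for $C\subset X$. Note that $p(X)=0$.

Let $[v]$ be the arc of $D$ passing over $v$. Put $\rho_v=2[v]-[v']-[v'']$, where $v',v''$ are the upper ends of the two edges with lower end $v$. By the Wirtinger presentation, $H_1(\Sigma(K))$ is the subgroup of $\Z^X/\langle\rho_v\rangle$ of elements with coefficient sum zero. A cycle contributes $\pm[v]$ whenever it passes under $[v]$, with sign given by the sheet that it enters.

\begin{lem}\label{lem:class}
With a suitable sign for the identification of $\spinc$ structures with homology classes, $\s_w(\x)=\s_0+\sum_v p_v(\x)[v]$.
\end{lem}
\begin{proof}
The difference $\s_w(\x)-\s_w(\y)$ is dual to the cycle $\epsilon(\x,\y)$ that joins $\x$ to $\y$ along the $\alpha$-curves and returns along the $\beta$-curves. Push this cycle across the compressing disks. It becomes the \emph{planar cycle} $\x-\y$, where a lifted state is viewed as a sum of segments running from regions to crossings. Move each lifted crossing slightly to the side of the overstrand that lies on sheet $1$. A segment ending over $v$ then passes under $[v]$ exactly when it starts on sheet $2$. So the class of the cycle is $\pm\sum_v(p_v(\x)-p_v(\y))[v]$.

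Invariant states have $p=0$. They therefore lie in a single $\spinc$ structure, which is fixed by the deck transformation. This transformation acts by $-1$ on $H_1(\Sigma(K))$, a group of odd order, so $\s_0$ is the only fixed structure.
\end{proof}

\subsection{Bonds}
Call $C\subset X$ a \emph{bond} if $C$ and $X\setminus C$ are both non-empty and span connected subgraphs of $D$. The edges leaving a bond are dual to a simple cycle, so at most two of them lie on the boundary of any region. Since $D$ is alternating, exactly half of these edges have their lower end in $C$. We denote their total number by $2m(C)$.

Bonds arise as follows. If $S\subsetneq X$ is non-empty and connected, then each component $C$ of $X\setminus S$ is a bond, and every edge leaving $C$ ends in $S$.

\begin{lem}\label{lem:bond}
Let $\x$ be a lifted state and $C$ a bond, and put $m=m(C)$.
\begin{enumerate}
\item We have $|p(C)|\leq m-1$.
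\item Suppose that the marked edge has an end outside $C$. If some region $R$ has a corner outside $C$ and $R^1$ is matched with a lift of a crossing in $C$, then $p(C)\geq 2-m$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $p(C)=-p(X\setminus C)$, we may assume also in (1) that the marked edge has an end outside $C$. The connected plane graph spanned by $C$ has $2|C|-m$ edges, and hence $|C|-m+2$ faces. One face contains all of $X\setminus C$. The other $|C|-m+1$ faces are non-root regions of $D$ with all their corners in $C$.

Let $N_j$ be the number of regions on sheet $j$ that are matched with lifts of crossings in $C$. Then $N_j\geq|C|-m+1$ for $j=1,2$, and $p(C)=N_1-|C|=|C|-N_2$. This proves (1). In (2), the region $R^1$ adds one to the lower bound for $N_1$.
\end{proof}

We say that $p$ is the \emph{divergence} of an integer function $\chi$ on the edges if each $p_v$ is the sum of $\chi$ over the edges with lower end $v$, minus its sum over the edges with upper end $v$. In that case
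\begin{equation}\label{eq:flux}
p(C)=\sum_{\substack{b\text{ leaves }C\\ \text{lower end in }C}}\chi(b)\;-\sum_{\substack{b\text{ leaves }C\\ \text{lower end not in }C}}\chi(b).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Invariant states lie in $\s_0$ by Lemma~\ref{lem:class}. Conversely, if $\x$ lies in $\s_0$, then $\sum p_v[v]=\sum\psi_v\rho_v$ for some $\psi\colon X\to\Z$. Comparing coefficients shows that $p$ is the divergence of the function $\chi(b)=\psi(\text{lower end of }b)$.

Suppose that $\psi$ is not constant, and let $t$ be its maximum. Let $S$ be a component of $\{\psi=t\}$, and $C$ a component of $X\setminus S$. In \eqref{eq:flux}, the terms of the first sum are at most $t-1$ and those of the second are equal to $t$. Thus $p(C)\leq-m(C)$, contradicting Lemma~\ref{lem:bond}. So $\psi$ is constant and $p=0$. In other words, at every crossing the two lifted corners used by $\x$ lie on different sheets.

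Now repeat the argument with a curtain above $K$. This gives a second labelling by sheets, which changes across understrands only, and the two corners differ in this labelling too. The pair of labels distinguishes the four corners at a lifted crossing, and the deck transformation changes both labels. Hence it exchanges the two corners.
\end{proof}

\section{The spin structure}\label{sec:spin}

In this section we prove Theorem~\ref{thm:spin}. By \cite{OSalt}, all states of $D$ have $\delta=\sigma(K)/2$. They form a basis of $\HFK(S^3,K)$, which has rank $\det K$.

A domain $\phi$ between two states lifts to a domain $\widetilde\phi$ between their preimages, with the same $n_w$ and $n_z$. Lipshitz's index formula \cite{Lip} gives
\[
\ind(\widetilde\phi)=2\,\ind(\phi)-n_w(\phi)-n_z(\phi).
\]
So lifting preserves differences of $A$ and doubles differences of $\delta$. By Proposition~\ref{prop:inv}, all generators in $\s_0$ therefore have the same $\delta$-grading, and they form a basis of $\HFK(\Sigma(K),\Kt,\s_0)$. Both knot Floer groups are symmetric in $A$, so the absolute Alexander gradings agree. This proves \eqref{eq:levine}.

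Next we use Petkova's description of thin complexes \cite[Lemma~7]{Pet}. Suppose that a knot Floer complex has a basis on one diagonal, and that its vertical and horizontal homologies have rank one. Then it is a direct sum of $1\times1$ squares and one staircase with unit steps. The staircase is that of $T_{2,2|\tau|+1}$ if $\tau\geq0$, and that of its mirror if $\tau<0$. So the complex is determined, up to a Maslov shift, by $\tau$ and the ranks in each Alexander grading. The lemma is stated for knots in $S^3$, but its proof uses only these algebraic properties. It applies to $\Kt$ because $\Sigma(K)$ is an $L$-space \cite{OSdbc}. It remains to compare the $\tau$-invariants.

\begin{lem}\label{lem:tau}
For an alternating knot, $\tau_{\s_0}(\Kt)=\tau(K)$.
\end{lem}
\begin{proof}
For a complex of the above form, with $N$ generators, consider the large surgery complexes $\widehat A_s$ of \cite[Section~4]{OSknot} and set
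\[
r=\sum_{s\in\Z}\bigl(\dim H_*(\widehat A_s)-1\bigr).
\]
Each square contributes $2$. The staircase contributes $0$ if $\tau\geq0$, and $2(2|\tau|-1)$ if $\tau<0$. There are $(N-1-2|\tau|)/4$ squares, so
\[
r=\frac{N-1}{2}+\omega(\tau),\qquad
\omega(\tau)=\begin{cases}-\tau&\text{if }\tau\geq0,\\-3\tau-2&\text{if }\tau<0.\end{cases}
\]
The function $\omega$ is strictly decreasing on $\Z$, and $N=\det K$ for both of our complexes.

Take $n\gg0$. By the large surgery formula, $r(K)$ is the sum of $\dim\widehat{HF}-1$ over the $\spinc$ structures of $S^3_{2n}(K)$. The non-zero terms occur among $n$ consecutive structures. Likewise $r(\Kt)$ is the corresponding sum for the $n$-surgery on $\Kt$, taken over the $n$ structures that agree with $\s_0$ on the knot exterior.

The second manifold is an unbranched double cover of the first. Pull-back takes the dual of the meridian to the dual of the lifted meridian, which has order $n$. So it is injective on any $n$ consecutive structures. A pulled-back structure is fixed by the deck transformation, and hence agrees with $\s_0$ on the exterior. Lidman and Manolescu \cite[Corollary~1.3]{LM} proved that
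\[
\dim\widehat{HF}(Y,\s)\leq\dim\widehat{HF}(\widetilde Y,\pi^*\s)
\]
over $\F$, for every double covering $\pi\colon\widetilde Y\to Y$ of rational homology spheres. Therefore $r(\Kt)\geq r(K)$, which means that $\tau_{\s_0}(\Kt)\leq\tau(K)$. The mirror of $K$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The two complexes agree up to a Maslov shift, by the discussion above and Lemma~\ref{lem:tau}. The shift is $d(\Sigma(K),\s_0)$, and this equals $-\sigma(K)/4$ for alternating knots \cite{MO}.
\end{proof}

\section{Twist regions}\label{sec:twist}

We now prove Theorem~\ref{thm:twist}. The combinatorial input is a version of the maximum principle for the tangle obtained by cutting the two strands of the twist region.

\subsection{Lifted states in a twist region}
Draw the twist region horizontally, with crossings $e_1,\dots,e_\ell$ from left to right. Let $r_0,\dots,r_\ell$ be the regions along its axis, so that $e_k$ lies between $r_{k-1}$ and $r_k$. Let $f_0\neq f$ be the regions on its two sides. We name them so that the following holds.
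\begin{itemize}
\item The left edge $b_0$, between $r_0$ and $f_0$, has lower end $e_1$. Call its upper end $u'$.
\item The left edge $b_1$, between $r_0$ and $f$, has upper end $e_1$. Call its lower end $u$.
\item For $1\leq k\leq\ell$, the edge at $e_k$ between $r_k$ and $f$ has lower end $e_k$. For $k=\ell$ we call it $b_2$.
\end{itemize}
Mark the edge $b_0$, so that the roots are $r_0$ and $f_0$.

The axis lifts to two \emph{chains}, along each of which the sheets of the $r_k$ alternate. The lift of $e_i$ adjacent to $f^j$ lies on the chain through $r_i^j$. In a lifted state, at most one crossing of each chain is matched with a lift of $f$. The earlier crossings $e_k$ of that chain are matched with $r_k$, and the later ones with $r_{k-1}$. If there is no such crossing, every $e_k$ is matched with $r_k$.

Define the \emph{position} $i_j$ of $f^j$ to be $i$ if $f^j$ is matched with a lift of $e_i$, and $\ell+1$ if it is matched outside the twist region. Put $P_k=p(\{e_1,\dots,e_k\})$ for $k<\ell$. The regions on sheet $1$ matched over this set are $r_1^1,\dots,r_{k-1}^1$, possibly $f^1$, and possibly $r_k^1$. The last occurs unless its chain uses a lift of $f$ at a position $\leq k$. Hence
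\begin{equation}\label{eq:P}
P_k=\mathbf 1(k-i_1\text{ is positive and odd})-\mathbf 1(k-i_2\text{ is positive and odd}).
\end{equation}

Place the circle $c$ just to the left of $e_1$. Let $B$ be a thin neighbourhood of its spanning disk, and $M$ the branched double cover of the complement of $B$. Cutting $b_0$ and $b_1$ creates two new arcs $y_0$ and $y_1$, which end under $e_1$ and $u$ respectively. The group $H_1(M)$ is presented as before, except that $y_0$ replaces $[u']$ in $\rho_{e_1}$ and $y_1$ replaces $[e_1]$ in $\rho_u$. On the torus $\partial M$ we have the curves
\[
\lambda=[e_1]-y_0,\qquad\mu=[u']-y_0 .
\]
Here $\lambda$ is a lift of $c$, and $\mu$ bounds a disk over $B$. The relations give $[e_{k+1}]-[e_k]=\lambda$ for $k<\ell$.

Deleting $k\leq2$ crossings of the twist region changes the filling slope to $\mu-k\lambda$. We write $Y_k=M(\mu-k\lambda)$. Thus $Y_0=\Sigma(K)$ and $Y_2=\Sigma(K_1)$. The manifold $Y_1$ is also a rational homology sphere, since it is the double cover of a connected alternating link diagram.

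Planar cycles lie in $M$. We set
\[
E(\x)=\sum_v p_v(\x)[v]\in H_1(M).
\]
By \eqref{eq:P}, sliding $f^1$ two positions to the left along its chain subtracts $\lambda$ from $E$. Sliding $f^2$ in the same way adds $\lambda$. The deck transformation negates $E$ and exchanges $i_1$ with $i_2$.

\begin{lem}\label{lem:ineq}
Suppose that $E(\x)=a\lambda-g\mu$ with $a,g\in\Z$.
\begin{enumerate}
\item If $g\geq1$, then $a\geq\ell g-\frac12(\ell-i_1)$. If $g\leq-1$, then $a\leq\ell g+\frac12(\ell-i_2)$.
\item Let $g=0$. If $a\geq1$ then $i_1\geq3$, and if $a\leq-1$ then $i_2\geq3$.
\end{enumerate}
\end{lem}
\begin{proof}
By the deck symmetry it suffices to prove the first half of each statement.

(1) Write $\sum p_v[v]=a\lambda-g\mu+\sum\psi_v\rho_v$ in the free abelian group on the arcs, and abbreviate $\psi_k=\psi_{e_k}$. The coefficients of $y_1$ and $y_0$ give $\psi_u=0$ and $\psi_1=g-a$. The other coefficients say that $p$ is the divergence of $\chi$, where
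\[
\chi(b_0)=g,\qquad\chi(b)=\psi(\text{lower end of }b)\quad\text{for }b\neq b_0 .
\]
By \eqref{eq:flux} we have $P_k=g+\psi_k-\psi_{k+1}$. Summing over $k$ gives
\[
a=\ell g-\sum_{k<\ell}P_k-\psi_\ell .
\]
By \eqref{eq:P}, the sum is at most $\frac12(\ell-i_1)$ if $i_1\leq\ell$, and at most $0$ if $i_1=\ell+1$. It is therefore enough to exclude two cases: $\psi_\ell\geq1$; and $\psi_\ell=0$ with $i_1=\ell+1$.

In either case $u$ lies outside the twist region. Otherwise $u=e_\ell$ and $b_1=b_2$. Then $\psi_\ell=0$, and all corners of $f$ lie in the twist region, so that $i_1\leq\ell$.

Consider the subgraph spanned by the twist region and the crossings with $\psi\geq1$. Let $S$ be its component containing the twist region. Then $u\notin S$. Let $C$ be the component of $X\setminus S$ containing $u$, and put $m=m(C)$. An edge leaving $C$ has $\chi\leq0$ if its lower end is in $C$. It has $\chi\geq1$ if its lower end is in $S$, with the single possible exception of $b_2$ when $\psi_\ell=0$. Without this exception, \eqref{eq:flux} gives $p(C)\leq-m$, contradicting Lemma~\ref{lem:bond}(1).

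So $b_2$ leaves $C$, we are in the second case, and $p(C)\leq1-m$. The edges $b_1$ and $b_2$ both leave $C$, and no further edge of $f$ can do so. Hence every corner of $f$ outside the twist region lies in $C$. Since $i_1=\ell+1$, the region $f^1$ is matched with a lift of a crossing in $C$. Lemma~\ref{lem:bond}(2) now gives $p(C)\geq2-m$, a contradiction.

(2) Suppose that $a\geq1$ and $i_1\leq2$. Add $2a$ crossings $e_{1-2a},\dots,e_0$ at the left of the twist region, and move the marked edge to the new left end. Extend $\x$ by matching each new $e_k$ with $r_k$ on both chains. The extension still has class $a\lambda$. Slide $f^1$ to position $i_1-2a\leq0$. The resulting lifted state has class zero, but it is not invariant, because $i_2\geq1$. This contradicts Proposition~\ref{prop:inv} for the longer alternating diagram.
\end{proof}

\subsection{Unwinding one sheet at a time}
Modify the Heegaard diagram of $K$ by treating the whole twist region as one vertex. This vertex carries a single $\beta$-curve, which bounds the helicoidal disk separating the two strands. The disk contains the axis and the segments joining each $e_i$ to $f$. So the generators of the lifted diagram $\HH_0$ are still the lifted states, with the same planar cycles. Downstairs there are still $\det K$ generators, so they form a basis of $\HFK(S^3,K)$ and lie on one diagonal. As in Section~\ref{sec:spin}, all invariant generators of $\HH_0$ have the same $\delta$-grading.

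The circle $c$ lies on the Heegaard surface. It meets $\alpha_f$ once and misses the other $\alpha$-curves. The boundary of $r_0$ gives a path from $z$ to $w$ that avoids $c$ and all $\alpha$-curves. Let $\alpha^j$ be the lift of $\alpha_f$ that bounds $f^j$, and let $c_j$ be the lift of $c$ that meets it. Along $\alpha^j$ we meet $c_j$ and then the positions $1,\dots,\ell$, in this order. A Dehn twist of $\alpha^j$ along $c_j$ removes positions $1$ and $2$, and changes no other intersection point.

Let $\HH_1$ be obtained from $\HH_0$ by unwinding $\alpha^1$ in this way, and $\HH_2$ by unwinding both curves. The generators of $\HH_1$ are the lifted states with $i_1\geq3$. Those of $\HH_2$ are the lifted states with $i_1,i_2\geq3$. The diagram $\HH_2$ represents $(\Sigma(K_1),\Kt_1)$. The curves $c_1,c_2$ are parallel copies of $\lambda$, so the two twists change the filling slope by equal amounts. Hence $\HH_1$ represents a knot in $Y_1$. This knot need not be null-homologous.

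Fix an invariant generator $\x_0$ of $\HH_2$, and regard it as a generator of all three diagrams. For $\kappa\in\Z$, let $\CC_k(\kappa)$ be the summand of the complex of $\HH_k$ in the structure $\s_w(\x_0)+\kappa\lambda$.

We always draw the cycles $\epsilon(\x,\y)$ so that their arcs on $\alpha^j$ avoid $c_j$. Push $c_1$ and $c_2$ into the $\alpha$-handlebody. The complement of $c_1\cup c_2$ is the same for the three diagrams and contains $M$. In it, $\epsilon(\x,\y)$ is homologous to the planar cycle. Consequently a generator $\x$ of $\HH_k$ lies in $\CC_k(\kappa)$ if and only if
\begin{equation}\label{eq:member}
E(\x)\in\kappa\lambda+\Z(\mu-k\lambda).
\end{equation}

\begin{lem}\label{lem:gens}
Let $1\leq h\leq\ell/2$. The complexes $\CC_0(h)$ and $\CC_1(h)$ have the same generators, all with $E=h\lambda$. The complexes $\CC_1(1-h)$ and $\CC_2(1-h)$ have the same generators, all with $E=(1-h)\lambda$.
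\end{lem}
\begin{proof}
By \eqref{eq:member}, a generator of $\CC_k(\kappa)$ has $E=(\kappa+kg)\lambda-g\mu$ for some $g$. If $g\neq0$, Lemma~\ref{lem:ineq}(1) gives
\[
\kappa\geq\tfrac12(\ell+i_1)-k\qquad\text{or}\qquad\kappa\leq k-\tfrac12(\ell+i_2).
\]
For $k=0$ this implies $|\kappa|\geq\frac12(\ell+1)$. For $k=1$ we have $i_1\geq3$, so $\kappa\geq\frac12(\ell+1)$ or $\kappa\leq-\frac12(\ell-1)$. For $k=2$ it implies $|\kappa|\geq\frac12(\ell-1)$. None of these holds for the four complexes in the statement, so $g=0$.

By Lemma~\ref{lem:ineq}(2), a lifted state with $E=h\lambda$ has $i_1\geq3$, and hence is a generator of $\HH_1$. Now consider a generator of $\HH_1$ with $E=(1-h)\lambda$. If $h\geq2$, it has $i_2\geq3$ by the same lemma. If $h=1$, it is invariant by Proposition~\ref{prop:inv}, so $i_2=i_1\geq3$. In both cases it is a generator of $\HH_2$.
\end{proof}

\begin{lem}\label{lem:triangle}
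For $1\leq h\leq\ell/2$ there are isomorphisms $\CC_0(h)\cong\CC_1(h)$ and $\CC_1(1-h)\cong\CC_2(1-h)$ that preserve the relative gradings $\gr_w$ and $\gr_z$.
\end{lem}
\begin{proof}
We follow the small triangle argument of \cite[Section~4]{OSknot}. In each case the two diagrams differ by a Dehn twist of one curve $\alpha^j$. It is supported in an annulus containing $c_j$ and the positions $1,2$ of $\alpha^j$. Perturb so that the twisted curve crosses $\alpha^j$ once, and so that the other $\alpha$-curves become small Hamiltonian translates. The resulting triple diagram describes a two-handle cobordism. The points $z$ and $w$ lie in the same region of the complement of the two $\alpha$-systems, so counting triangles defines chain maps over $\F[U,V]$. We order the two systems so that the thin triangles between them are positively oriented.

A generator $\x$ from Lemma~\ref{lem:gens} has no point on $\alpha^j$ inside the annulus. So it is joined to its nearest generator $\x'$ by a small triangle $\Delta_\x$. This class has $\ind=n_w=n_z=0$ and a unique holomorphic representative.

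If $\x$ and $\y$ are two such generators, then $E(\x)=E(\y)$. Thus $\epsilon(\x,\y)$ is null-homologous in the complement of $c_1\cup c_2$. Equivalently, there is a domain $\phi\in\pi_2(\x,\y)$ whose boundary on $\alpha^1$ and $\alpha^2$ avoids $c_1$ and $c_2$. Its boundary on $\alpha^j$ then misses the annulus, so it also defines a domain $\phi'\in\pi_2(\x',\y')$. Up to thin periodic domains, $\Delta_\x+\phi'=\phi+\Delta_\y$. Hence all the small triangles represent one $\spinc$ structure $\ts$. Let $F$ be the map counting triangles in $\ts$. It maps one of our summands to the other, and it is homogeneous for both gradings.

Choose an area form for which the thin regions have very small total area and the thin periodic domains have signed area zero. Two generators $\x,\y$ of the source are joined by a unique domain with $n_w=0$. Write $\y<\x$ if this domain has positive area. Consider a holomorphic triangle in $\ts$ from $\x$ to $\y'$, with $n_w=n_z=0$. Unless it is $\Delta_\x$, it covers a region that is not thin, so its area exceeds that of $\Delta_\y$. The excess is the area of the domain from $\x$ to $\y$, and so $\y<\x$.

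Thus, modulo $(U,V)$, the map $F$ is the bijection $\x\mapsto\x'$ plus lower terms. A homogeneous map of finitely generated free graded modules that is invertible modulo $(U,V)$ is invertible.
\end{proof}

The two isomorphisms are linked by conjugation. For a complex $\CC$, let $\overline{\CC}$ denote the result of exchanging $U$ with $V$ and $\gr_w$ with $\gr_z$. Exchanging the two sets of curves and the two basepoints, and reversing the surface, gives a diagram of the same oriented knot (cf.\ \cite[Section~3]{OSknot}). So if $\CC$ is the summand containing $\x$, then $\overline{\CC}$ is homotopy equivalent to the summand in the conjugate structure $\overline{\s_z(\x)}$. For $\HH_2$ this gives $\overline{\CC_2(\kappa)}\simeq\CC_2(-\kappa)$. In $\HH_1$ the centre of symmetry is displaced.

\begin{lem}\label{lem:conj}
In $Y_1$ we have $\overline{\s_z(\x_0)}=\s_w(\x_0)+\lambda$. Consequently $\overline{\CC_1(\kappa)}\simeq\CC_1(1-\kappa)$.
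\end{lem}

We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
For $1\leq h\leq\ell/2$, Lemmas~\ref{lem:triangle} and~\ref{lem:conj} give relatively graded equivalences
\[
\CC_0(h)\cong\CC_1(h)\simeq\overline{\CC_1(1-h)}\cong\overline{\CC_2(1-h)}\simeq\CC_2(h-1).
\]
The last term is the complex of $\Kt_1$ in $\s_0+(h-1)\lambda$. It belongs to a twist region of length $\ell-2\geq2(h-1)$, with the same circle $c$. After $h$ such steps we reach the complex of $\Kt_h$ in $\s_0$. By Theorem~\ref{thm:spin}, this is the complex of $K_h$ up to a shift. For a null-homologous knot, both $\gr_w$ and $\gr_z$ are normalized by the correction term. So the Maslov shift is $d$ and there is no Alexander shift. The deck transformation exchanges $\s_0+h\gamma$ and $\s_0-h\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conj}]
Since $e_1$ is not nugatory, it is not a bridge of the Tait graph whose vertices include the $r_k$. A spanning tree avoiding it gives a state in which $f$ is matched with $e_1$. Let $\y_{1,1}$ be the preimage of this state. Write $\y_{i_1,i_2}$ for the lifted states obtained from it by sliding $f^1$ and $f^2$.

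We note that $\lambda\neq0$ in $H_1(Y_1)$. Otherwise $\x_0$ would lie in $\CC_1(1)$, and Lemma~\ref{lem:gens} would give $\lambda=E(\x_0)=0$ in $H_1(M)$. Then $E(\y_{1,1})=\lambda$, contradicting Lemma~\ref{lem:ineq}(2).

Assume first that $\ell\geq3$. Let $W$ be the cobordism between $Y_2$ and $Y_0$ given by the two-handles along $c_1$ and $c_2$. It has $Y_1$ as its middle level, and the deck transformation acts on it by exchanging the handles. Each $\alpha^j$ can be lengthened by twisting along a copy of $c_j$ at either the left or the right end of the twist region. The two results are isotopic through curves with the same intersection pattern. Starting from the generator $\y_{3,3}$ of $\HH_2$, small triangles lead through $\HH_1$ to $\HH_0$ as follows:
\[
\text{left: }\ \y_{3,3}\to\y_{3,3}\to\y_{3,3},\qquad\qquad
\text{right: }\ \y_{3,3}\to\y_{3,1}\to\y_{1,1}.
\]
Let $\ts_w,\ts_z$ be the $\spinc$ structures on $W$ that the left sequence defines using the basepoints $w,z$. Define $\ts'_w,\ts'_z$ from the right sequence. The class $\zeta=\ts_z-\ts_w=\ts'_z-\ts'_w$ does not depend on the triangles. Each sequence can be replaced by one small triangle in which both curves are twisted at once. That triangle is a lift from the diagram in $S^3$, so all four structures are fixed by the deck transformation.

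Put $\xi=\ts_w-\overline{\ts_z}$ and $\xi'=\ts'_w-\overline{\ts'_z}$. Then $c_1(\ts_w)=\xi-\zeta$ and $c_1(\ts_z)=\xi+\zeta$. By the grading formula \cite[Section~7]{OStri}, a small triangle changes $\gr_w$ by $\pm\frac14c_1(\ts_w)^2$ plus a constant depending only on $W$, and similarly for $\gr_z$. So the left sequence changes $\delta$ by $\pm\frac14\xi^2$ plus a constant, and the right one by $\pm\frac14(\xi')^2$ plus the same constant. The invariant generators $\y_{3,3}$ and $\y_{1,1}$ of $\HH_0$ have the same $\delta$-grading. Hence $\xi^2=(\xi')^2$.

The invariant part of $H^2(W;\Q)$ is a line, and the intersection form is non-degenerate on it. Therefore $\xi'=\pm\xi$ rationally. The kernel of $H^2(W;\Z)\to H^2(Y_2;\Z)$ is $H^2(W,Y_2;\Z)\cong\Z^2$, which has no torsion. Both $\ts'_w-\ts_w$ and $\ts'_w-\overline{\ts_z}$ lie in this kernel, since all the structures restrict to $\s_0$ on $Y_2$. Moreover
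\[
\xi'-\xi=2(\ts'_w-\ts_w),\qquad\xi'+\xi=2(\ts'_w-\overline{\ts_z}).
\]
So $\ts'_w$ equals $\ts_w$ or $\overline{\ts_z}$. On $Y_1$ the structures $\ts'_w$ and $\ts_w$ differ by $E(\y_{3,1})=\lambda\neq0$. Thus $\ts'_w=\overline{\ts_z}$. Restricting to $Y_1$, where $\y_{3,3}$ and $\x_0$ lie in the same summand, proves the lemma.

If $\ell=2$, we first replace $\alpha^1$ and $\alpha^2$ by isotopic curves with extra intersection points. Take the lifted diagram for a twist region of length four. Give each $\alpha^j$ one unwinding twist along $c_j$, to the left of all positions, without cancelling any intersection points. In the length four diagram, the invariant generators $\x_0$, $\y_{1,1}$ and $\y_{3,3}$ are joined by domains whose boundaries on $\alpha^1,\alpha^2$ avoid $c_1,c_2$. These domains survive twisting along $c_1$ and $c_2$, with the same index and the same $n_w,n_z$. So the facts used above about gradings and $\spinc$ structures still hold, and the argument applies unchanged. The isotopy back to the original curves does not move $\x_0$.
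\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:ups}]
The invariants $\Upsilon^C$ and $\tau$ do not change under a shift of the Maslov grading. Both $\Upsilon^C$ and $\Upsilon^C_2$ are concordance invariants \cite{ACS}, so the first claim follows from Theorem~\ref{thm:spin}. The others follow from Theorem~\ref{thm:twist}, because the complex of $K_h$ is a sum of squares and a staircase with $\tau=-\sigma(K_h)/2$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:twist} applies to every bigon in a reduced alternating knot diagram. For example, the three columns of the pretzel knot $8_5=P(3,3,2)$ give $\spinc$ structures in which the lift has the complex of $P(1,3,2)$, of $P(3,1,2)$, and of the granny knot $P(3,3,0)$.
\end{rem}

\end{document}
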